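# The first canonical conservation law decides integrability for quadrilateral equations of type Q

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which autonomous affine-linear quadrilateral equations of type Q possess a higher symmetry. The order of the symmetry is arbitrary, and the equation need not be invariant under any reflection. Such a symmetry exists if and only if the biquadratics on opposite edges of the square are proportional. The first canonical conservation law forces this condition, and the condition yields recursion operators and infinite hierarchies of symmetries in both lattice directions. The least order at which symmetries exist in both directions is 1, 2, 3, 4 or 6, and each value occurs. For the Viallet equation of type Q we find all rational autonomous symmetries.

## 1 Introduction

In the symmetry approach an equation is called integrable when it has an infinite hierarchy of symmetries. The approach supplies necessary conditions for this, in the form of canonical conservation laws. Their sufficiency is usually established only after a class of equations has been classified, with the order of the symmetry fixed beforehand.

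For a quadrilateral equation
$$Q(u_{0,0},u_{1,0},u_{0,1},u_{1,1})=0 \tag{1}$$
the first condition is due to Levi and Yamilov [4]. Mikhailov, Wang and Xenitidis [1] showed that a recursion operator produces an infinite sequence of such conditions. They also gave a recursion operator for the seven-parameter Viallet equation [15], which contains the Adler–Bobenko–Suris (ABS) equations [13]. The proof was completed in [2], and a second operator was found in [3]. Symmetries of these equations were classified in low orders, and hierarchies were constructed, in [16, 17, 18].

Later work developed tests for symmetries of first and higher order [5, 6, 7, 8]. The classifications known to us prescribe the order or the form of the symmetry [9, 10]. This is a real restriction, because the least order of an autonomous symmetry of an affine-linear equation can be arbitrarily large [11].

We remove this restriction for equations of type Q. These form an open dense subset of the sixteen-parameter space of affine-linear polynomials. Our main result, Theorem 4, says that for such an equation the following are equivalent:

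- there is one higher symmetry, of any order, in either direction;
- the first canonical conservation law holds for some order;
- opposite edges carry proportional biquadratics;
- there are recursion operators and infinite hierarchies of symmetries in both directions.

Thus the necessary conditions of [1] have a converse, in which the first condition implies all the others. The existence of a recursion operator extends from the Viallet family to every integrable equation of type Q.

Section 2 contains the definitions. In Section 3 we derive the proportionality by computing orders of zeros and poles in the first conservation law. In Section 4 we construct the symmetries and recursion operators and give equations whose lowest symmetries have orders 2, 3, 4 and 6.

Several ideas come from earlier work. The biquadratics, their normal forms and their matching along edges are from [14], where the matching is derived from consistency around a cube. Expanding a symmetry built from two Bäcklund transformations is Rasin's version of the Gardner method [19]. The link between periodic lattice parameters and symmetries of high order was found in [12] for H1, and was predicted there for the other ABS equations. An elliptic curve relating recursion operators appears in [3].

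As in [1], symmetries are rational functions with no explicit dependence on the lattice point.

## 2 Basic definitions

### 2.1 Symmetries, recursion operators and the first integrability condition

Let $Q$ be an irreducible affine-linear polynomial depending on all four variables. The field $\mathcal F_Q$ of rational functions on solutions of (1) is freely generated by the dynamical variables $u_{n,0}$, $u_{0,m}$. The shifts $\mathcal S$ and $\mathcal T$ are automorphisms of it. We write
$$x_n=u_{n,0},\qquad y_n=u_{n,1},\qquad Q=Q(x_0,x_1,y_0,y_1).$$
The fields generated by all $x_n$ and by all $y_n$ are denoted by $\mathbb C(x)$ and $\mathbb C(y)$.

**Definition 1.** An array $(\xi_v)_{v\in\mathbb Z^2}$ solves the *linearised equation* if $\sum_v Q_{u_v}\xi_v=0$ on every square. An element $K\in\mathcal F_Q$ is a *symmetry* if the array $\mathcal S^n\mathcal T^mK$ does so. It has *$\mathbf s$-order* $N>0$ if $x_N$ is the highest of the variables $x_n$ on which it depends. The $\mathbf t$-order is defined in the same way with $u_{0,m}$. A *point symmetry* depends on $u_{0,0}$ only.

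**Definition 2.** An *$\mathbf s$-recursion operator* is a pseudo-difference operator $\mathfrak R$ in $\mathcal S$ such that
$$\Phi\circ\mathfrak R=\mathcal T(\mathfrak R)\circ\Phi,\qquad \Phi=(Q_{y_1}\mathcal S+Q_{y_0})^{-1}\circ(Q_{x_1}\mathcal S+Q_{x_0}). \tag{2}$$

By [1, Theorem 1], (2) is equivalent to $D_Q\circ\mathfrak R=\mathfrak P\circ D_Q$ for some operator $\mathfrak P$, where $D_Q$ is the Fréchet derivative. By [1, Theorem 4], if $\mathfrak R$ has positive Laurent order, then $\operatorname{res}\ln\mathfrak R$ and all $\operatorname{res}\mathfrak R^n$, $n>0$, are conserved densities. These are the canonical conservation laws.

Put $a_n=\mathcal S^{n-1}(Q_{y_1}/Q_{x_1})$. The first canonical conservation law of order $N\ge1$ is the logarithm of the equation
$$\mathcal T(r)/r=a_N/a_0,\qquad 0\ne r\in\mathcal F_Q. \tag{$C_N$}$$

**Lemma 1.** *If (1) has a symmetry of $\mathbf s$-order $N$, or an $\mathbf s$-recursion operator of order $N>0$, then $(C_N)$ is solvable. Every solution of $(C_N)$ lies in $\mathbb C(x)$.*

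**Proof.** Let $\mathcal F_k$ be generated by the $u_{n,m}$ with $n\le k$. Let $\partial_k$ be the derivation of $\mathcal F_k$ over $\mathcal F_{k-1}$ with $\partial_kx_k=1$. Then $\partial_ky_k=-1/a_k$.

Suppose a solution of the linearised equation has $\xi_{0,m}\in\mathcal F_N$ and $\xi_{-1,m}\in\mathcal F_{N-1}$. Applying $\partial_N$ on the square between $n=-1$ and $n=0$ gives
$$r'=r\,a_N/a_0,\qquad r=\partial_N\xi_{0,0},\qquad r'=-a_N\,\partial_N\xi_{0,1}. \tag{3}$$
For a symmetry, $r'=\mathcal T(r)$. For a recursion operator $r\mathcal S^N+\cdots$, compare leading coefficients in (2), using $\Phi=a_0^{-1}+\cdots$.

Now let $r$ solve $(C_N)$. If the highest $u_{0,M}$ in $r$ had $M>0$, then $\mathcal T(r)$ would depend on $u_{0,M+1}$, whereas $ra_N/a_0$ does not. If the lowest had $M<0$, then $r=\mathcal T(r)a_0/a_N$ would lie in the field generated by the rows above $M$, which is again impossible. ∎

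### 2.2 Biquadratics and equations of type Q

The bottom, top, left and right edges of the square carry the biquadratics
$$\begin{aligned}
h^{\rm b}(x_0,x_1)&=Q_{y_0}Q_{y_1}-QQ_{y_0y_1},& h^{\rm t}(y_0,y_1)&=Q_{x_0}Q_{x_1}-QQ_{x_0x_1},\\
h^{\rm l}(x_0,y_0)&=Q_{x_1}Q_{y_1}-QQ_{x_1y_1},& h^{\rm r}(x_1,y_1)&=Q_{x_0}Q_{y_0}-QQ_{x_0y_0}.
\end{aligned}$$

**Definition 3** ([14]). A biquadratic $h$ is *non-degenerate* if neither $h(c,\cdot)$ nor $h(\cdot,c)$ vanishes identically for any $c\in\mathbb P^1$. The polynomial $Q$ is of *type Q* if its four edge biquadratics are non-degenerate.

A non-degenerate biquadratic is irreducible or is a product of two bilinear factors. Hence its set of irreducible factors determines it up to a constant. From now on $Q$ is of type Q. The condition we shall study is
$$h^{\rm t}(x,y)=\lambda\,h^{\rm b}(x,y),\qquad h^{\rm r}(x,y)=\mu\,h^{\rm l}(x,y),\qquad \lambda,\mu\in\mathbb C^*. \tag{4}$$
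Both it and the class of type Q are invariant under the symmetries of the square.

For $h=\sum h_{ij}x^iy^j$ define the discriminant $\Delta(x)=h_y^2-2hh_{yy}$ and the point
$$P(h)=(X,Y),\qquad 12X=8h_{00}h_{22}+8h_{02}h_{20}-4h_{01}h_{21}-4h_{10}h_{12}+h_{11}^2,\qquad Y=\det(h_{ij}).$$
We write $h(x;z,w)$ for the symmetric bi-affine function of $z,w$ with $h(x;z,z)=h(x,z)$. We use the following facts from [14, Sections 2, 4, 5].

- These constructions are covariant under the action of $SL_2$ on each variable, and $P(h)$ is invariant.
- Two biquadratics of $Q$ meeting at a vertex have the same discriminant there. Opposite edges have the same point $P$. The four discriminants have the same Weierstrass invariants $g_2,g_3$.
- Up to $SL_2$ transformations and a constant factor, every non-degenerate biquadratic is one of the normal forms in the Appendix.

The normal forms show that $P(h)$ is a smooth point of the affine cubic
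$$E:\quad Y^2=4X^3-g_2X-g_3.$$
Multiplying $h$ by $c$ replaces $P$ by $cP:=(c^2X,c^3Y)$, and $(g_2,g_3)$ by $(c^4g_2,c^6g_3)$.

**Lemma 2.**

*(i) Two non-degenerate biquadratics with the same $\Delta(x)$ and the same $P$ are related by an element of $SL_2$ acting on $y$. This element is unique up to sign and depends holomorphically on parameters.*

*(ii) Two polynomials of type Q with the same $h^{\rm b}$ and $h^{\rm l}$ are related by an element of $SL_2$ acting on $y_1$.*

*(iii) $P(h^{\rm b})\ne P(-h^{\rm l})$.*

**Proof.** (i) The group $PSL_2$ acts on quadratic polynomials in $y$ as the rotation group of the discriminant form. Write $h=\sum x^ih_i(y)$. The Gram matrix of $h_0,h_1,h_2$ is determined by $\Delta$ and $X$, and their determinant is $Y$.

Choose $c,c'$ such that $h(c,\cdot)$ and $h(c',\cdot)$ have no common root, so that their Gram determinant is non-zero. Together with their vector product they form a basis. Hence a unique rotation, holomorphic in the data, takes them to the corresponding pair of the second biquadratic. Any third value $h(c'',\cdot)$ is fixed by its scalar products with the pair and by the determinant.

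(ii) Write $Q=Uy_1+V$. Regard $U,V$ as vectors over $\mathbb C(x_0)$ in the basis $1,x_1,y_0,x_1y_0$, and let $p_{ij}$ be the Plücker coordinates of $U\wedge V$. Then
$$h^{\rm b}=p_{02}+(p_{03}+p_{12})x_1+p_{13}x_1^2,\qquad h^{\rm l}=p_{01}+(p_{03}-p_{12})y_0+p_{23}y_0^2.$$
So $h^{\rm b}$ and $h^{\rm l}$ determine $U\wedge V$. By non-degeneracy, $U$ and $V$ are independent at every $x_0\in\mathbb P^1$. A vector of degree at most one in $x_0$ that lies in their span therefore has coefficients regular on $\mathbb P^1$, hence constant. This proves (ii). If the vector does not depend on $x_0$, its coefficients also vanish at infinity, so it is zero.

(iii) Otherwise, by (i), we may assume $h^{\rm l}=-h^{\rm b}$. Then $U\wedge V=(x_1-y_0)\wedge h^{\rm b}(x_0;x_1,y_0)$. So $x_1-y_0$ lies in the span of $U,V$, which has just been excluded. ∎

## 3 The first canonical conservation law

In this section we show that $(C_N)$ implies (4). A bar denotes the residue with respect to the valuation under discussion. "Independent" means algebraically independent over $\mathbb C$.

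### 3.1 Valuations on a strip

**Lemma 3.** *Let $\varphi(x_0,y_0)$ be irreducible and depend on both variables. Let $\nu$ be the order along $\varphi$ on the field $\mathbb C(x_0,y_0,y_1)$ of one square, and let $\tau_\varphi\ge0$ be the multiplicity of $\varphi$ in $h^{\rm l}$. Then $\nu(x_1)\ge0$, the residues $\bar x_1,\bar y_1$ are independent, and $\nu(Q_{y_1}/Q_{x_1})=\tau_\varphi$. Moreover:*

*(i) If $\tau_\varphi=0$, then $\bar x_1$ is a non-constant Möbius function of $\bar y_1$ over $\mathbb C(\bar x_0,\bar y_0)$.*

*(ii) If $\tau_\varphi>0$, then in the variables $x_0,x_1,y_1$ the valuation $\nu$ is the order along an irreducible factor of $h^{\rm b}$. This defines a bijection between the irreducible factors of $h^{\rm l}$ and those of $h^{\rm b}$.*

*The same holds after any symmetry of the square.*

**Proof.** Up to sign, $h^{\rm l}$ is the determinant of $Q$ as a bilinear form in $x_1,y_1$. This gives (i).

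Suppose that in this case $\bar x_1,\bar y_1$ are dependent. Then the Möbius map has constant coefficients, so
$$Q=R_1(x_0,y_0)R_2(x_1,y_1)+\varphi(x_0,y_0)R_3(x_1,y_1)$$
with bilinear $R_i$. This makes $h^{\rm b}$ a product of a function of $x_0$ and a function of $x_1$, contrary to non-degeneracy.

If $\tau_\varphi>0$, the residue of the bilinear form has rank one and splits into a factor in $x_1$ and a factor in $y_1$. The root $\chi$ of the first factor satisfies $h^{\rm b}(\bar x_0,\chi)=0$. By non-degeneracy it is finite and non-constant. The same is true of the root of the second factor. Hence $\nu(Q_{x_1})=0$ and $\bar x_1=\chi$, which is independent of $\bar y_1$.

The valuation ring of $\nu$ dominates the localisation of $\mathbb C[x_0,x_1,y_1]$ at the factor of $h^{\rm b}$ vanishing at $(\bar x_0,\chi)$. That localisation is a discrete valuation ring with the same field of fractions, so the two rings coincide. Exchanging the roles of $x_1$ and $y_0$ gives the inverse correspondence.

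In both cases $\nu(Q_{x_1})=0$, and $Q_{x_1}Q_{y_1}=h^{\rm l}$ gives $\nu(Q_{y_1})=\tau_\varphi$. ∎

**Proposition 1.** *Let $r\in\mathbb C(x)$ and $r'\in\mathbb C(y)$ be non-zero, and suppose that*
$$r'/r=\prod_n a_n^{c_n}$$
*for a finitely supported integer sequence $c\neq0$. Then $h^{\rm r}$ is proportional to $h^{\rm l}$, and $\sum c_n=0$.*

*Let $\tau\in\{1,2\}$ be the multiplicity of the irreducible factors of $h^{\rm l}$. For each irreducible factor $\pi$ of $h^{\rm b}$, the order of $r$ along $\pi(x_{n-1},x_n)$ is $\tau\sum_{k>n}c_k$. The same formula holds for $r'$ and the factors $\pi(y_{n-1},y_n)$ of $h^{\rm t}$.*

**Proof.** Let $\Pi$ be the disjoint union of the sets of irreducible factors of $h^{\rm b}$ and $h^{\rm t}$. Denote the orders in the statement by $o_n(\pi)$, $\pi\in\Pi$. They vanish for large $|n|$.

The field of the strip is freely generated by either of the staircases
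$$(\dots,x_{n-1},x_n,y_n,y_{n+1},\dots),\qquad(\dots,y_{n-1},y_n,x_n,x_{n+1},\dots).$$
For an irreducible factor $\varphi$ of $h^{\rm l}h^{\rm r}$, let $\nu^+$ and $\nu^-$ be the orders along $\varphi(x_n,y_n)$ in the first and second set of variables.

Apply Lemma 3 to the two squares adjacent to the edge $n$. Their outer vertical edges have independent residues. On each further square, therefore, the remaining variable reduces to a non-constant Möbius function of the new staircase variable. So the residues on every vertical edge other than $n$ are independent. Since $Q_{x_1}Q_{y_1}=h^{\rm l}$, we obtain
$$\nu^\pm(a_{n+1})=\pm\tau_\varphi,\qquad \nu^\pm(a_k)=0\quad(k\ne n+1).$$

The same argument identifies the restrictions of $\nu^+$:

- On $\mathbb C(x)$ it is the order along a factor of $h^{\rm b}(x_n,x_{n+1})$ if $\varphi\mid h^{\rm l}$, and it is trivial otherwise.
- On $\mathbb C(y)$ it is the order along a factor of $h^{\rm t}(y_{n-1},y_n)$ if $\varphi\mid h^{\rm r}$, and it is trivial otherwise.

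For $\nu^-$ the two rows are exchanged.

For $\ell=(\varphi,\pm)$, let $R(\ell)\in\Pi$ and $L(\ell)\in\Pi$ be the factors so obtained in the right and left squares. By Lemma 3, $R$ is a bijection onto $\Pi$ from the pairs with $\varphi\mid h^{\rm l}$, and $L$ is a bijection from the pairs with $\varphi\mid h^{\rm r}$. Evaluating $\nu^\pm$ on $r'/r$ gives
$$o_n(L(\ell))-o_{n+1}(R(\ell))=\tau_\varphi\,c_{n+1}, \tag{5}$$
where an undefined term is read as zero.

Suppose that $\varphi$ divides $h^{\rm l}$ but not $h^{\rm r}$. Put $\ell_1=(\varphi,+)$ and $\ell_{i+1}=L^{-1}R(\ell_i)$. This partial map of a finite set is injective, and $\ell_1$ is not in its image. So the sequence stops at some $\ell_{s+1}$ where $R$ is undefined. Add the relations (5) for $\ell_i$ at the edges $n+i$, $1\le i\le s+1$. The left sides cancel, and
$$\sum_{i=1}^s\tau_i\,c_{n+i+1}=0\qquad\text{for all }n,$$
with all $\tau_i>0$. This is impossible for a finitely supported $c\ne0$.

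Hence every factor of $h^{\rm l}$ divides $h^{\rm r}$. The two have equally many factors, so they are proportional. Now $L^{-1}R$ is a permutation, and summing (5) from $n$ to $+\infty$ gives the formula for $o_n$. For large negative $n$ it gives $\sum c_k=0$. ∎

### 3.2 The necessary condition

**Corollary 1.** *We have $\mathbb C(x)\cap\mathbb C(y)=\mathbb C$. For $N\ge1$, a pair $r\in\mathbb C(x)$, $r'\in\mathbb C(y)$ with $r'/r=a_N/a_0$ is unique up to a common constant factor. It involves only the indices $-1,\dots,N$, and $r$ does depend on $x_{-1}$.*

**Proof.** Let $k$ be the largest index occurring in $r$ or $r'$. Suppose either that $r'=r$ is non-constant, or that $r'/r=a_N/a_0$ and $k>N$. Applying $\partial_k\ln$ gives
$$\partial_{x_k}\ln r=-a_k^{-1}\,\partial_{y_k}\ln r',$$
and both sides are non-zero. This is a relation as in Proposition 1 with $\sum c_n=1$, a contradiction.

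Indices below $-1$ are excluded by the reflected argument. Uniqueness follows from the first assertion. Finally, $o_0(\pi)=\tau\neq0$, so $r$ depends on $x_{-1}$. ∎

**Theorem 1.** *If $(C_N)$ is solvable for some $N\ge1$, then (4) holds.*

**Proof.** By Lemma 1, Proposition 1 applies with $r'=\mathcal T(r)$. It gives $h^{\rm r}=\mu h^{\rm l}$.

Let $\pi$ be an irreducible factor of $h^{\rm t}$. Then $r'$ has order $\tau$ along $\pi(y_{-1},y_0)$. As $r$ is the same function of the $x_n$, it has order $\tau$ along $\pi(x_{-1},x_0)$.

Suppose $\pi\nmid h^{\rm b}$, and let $\nu$ be the order along $\pi(x_{-1},x_0)$ on $\mathbb C(x)(y_0)$. By Lemma 3(i) for the bottom edge, $\bar y_{-1}$ is a non-constant Möbius function of $\bar y_0$, and these two residues are independent. So all vertical edges have independent residues, all $a_n$ are units, and all $\bar y_n$ are independent. Then $\nu(r)=\nu(r')=0$, a contradiction.

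Thus every factor of $h^{\rm t}$ divides $h^{\rm b}$. They have equally many factors by Lemma 3, so they are proportional. ∎

## 4 Symmetries and recursion operators for equations with proportional biquadratics

In Sections 4.1–4.3 we assume (4). Put $P_{\bf s}=P(h^{\rm b})$ and $P_{\bf t}=P(-h^{\rm l})$. Let $G\subset\mathbb C^*$ be the group generated by $\lambda$ and $\mu$, and put $d=|G|$.

Opposite edges have the same invariants. Hence $\lambda P_{\bf s}=P_{\bf s}$ and $\mu P_{\bf t}=P_{\bf t}$, and $G$ preserves $(g_2,g_3)$. If $g_2=g_3=0$, smooth points of $E$ have $XY\neq0$, so $\lambda=\mu=1$. Otherwise $G$ consists of fourth roots of unity or of sixth roots of unity. Therefore
$$d\in\{1,2,3,4,6\},$$
and $G$ acts faithfully on $E$.

The orbits $O_{\bf s}=\{\mu^nP_{\bf s}\}$ and $O_{\bf t}=\{\lambda^mP_{\bf t}\}$ are disjoint. Indeed, applying $\mu^{-n}\lambda^{-m}$ to $\mu^nP_{\bf s}=\lambda^mP_{\bf t}$ would contradict Lemma 2(iii). We put
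$$p=|O_{\bf s}|,\qquad d_{\bf s}=p\cdot\operatorname{ord}\lambda,\qquad d_{\bf t}=|O_{\bf t}|\cdot\operatorname{ord}\mu,$$
where ord is the multiplicative order. Both $d_{\bf s}$ and $d_{\bf t}$ divide $d$.

### 4.1 Normal variables and Bäcklund transformations

Multiply the equation on the square with lower left corner $(n,m)$ by $\sqrt{\mu^n\lambda^m}$. Adjacent squares then have exactly the same biquadratic on their common edge. We label the edge going right from $(n,m)$ by $\mu^n\lambda^mh^{\rm b}$, and the edge going up by $-\mu^n\lambda^mh^{\rm l}$. All labels at a vertex have the same discriminant there.

**Proposition 2.** *Site-dependent Möbius transformations turn (1) into one of the systems $F(\,\cdot\,;\alpha_n,\beta_m)=0$ of the Appendix. Here $\alpha_n$ belongs to the edges from $n-1$ to $n$, lies over $\mu^{n-1}P_{\bf s}$, and has period $p$. The parameters $\beta_m$ lie over $O_{\bf t}$.*

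**Proof.** Scale $Q$ and transform $u_{0,0}$ so that the discriminant at the origin is in normal form. Choose one parameter value over each point of $O_{\bf s}\cup O_{\bf t}$.

Move outwards along the two axes. By Lemma 2(i), a transformation at the next vertex brings the next label to $h(\cdot,\cdot;\alpha_n)$ or $h(\cdot,\cdot;\beta_m)$. These forms are symmetric, so the new vertex again has the normal discriminant.

Now fill each quadrant square by square. Two adjacent edges of the next square are already normal. By Lemma 2(ii), a transformation at its fourth vertex turns its polynomial into $F/\sqrt\kappa$, where $\kappa$ is given in the Appendix. ∎

We call the new variables *normal*. To keep track of the shifts of the original equation, we describe Bäcklund transformations without reference to them.

**Definition 4.** Let $P\notin O_{\bf s}\cup O_{\bf t}$ be a smooth point of $E$. A *layer with parameter $P$* consists of the following data.

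- At each vertex $v$, a non-degenerate biquadratic $H_v(u_v,z_v)$ with the discriminant of that vertex and with $P(H_v)=P$.
- Over each edge $vv'$, a *side face*: a polynomial $M(u_v,u_{v'},z_v,z_{v'})$ of type Q whose biquadratics on $u_vu_{v'}$, $u_vz_v$ and $u_{v'}z_{v'}$ are the label of the edge, $-H_v$ and $-H_{v'}$.

In normal variables a layer is given by $H_v=h(\cdot,\cdot;\gamma)$, with $\gamma$ over $P$, and by multiples of $F(\,\cdot\,;\alpha_n,\gamma)$ and $F(\,\cdot\,;\beta_m,\gamma)$. Layers have two further properties.

*Uniqueness.* By Lemma 2(i),(ii), two layers with the same $P$ differ only by $SL_2$ transformations of the $z_v$ and by signs of side faces. These transformations are holomorphic in $P$ wherever the $H_v$ are.

*Covariance.* Shift a layer by $(1,0)$, multiply the $H_v$ by $\mu$, and multiply the side faces by $\sqrt\mu$. The result is a layer with parameter $\mu P$. The same holds for the shift by $(0,1)$, with $\lambda$ in place of $\mu$.

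By consistency around the cube, the equations $M=0$ have the general solution $z_v=\psi_v(t)$. Here $t=z_{0,0}$ and the $\psi_v$ are Möbius maps over $\mathcal F_Q$.

**Lemma 4.** *The array $\xi_v(t)=H_v(u_v,\psi_v(t))/\psi_v'(t)$ is quadratic in $t$ and solves the linearised equation. For any two different solutions $z,w$ of the equations $M=0$, so does*
$$K_v=\frac{H_v(u_v;z_v,w_v)}{w_v-z_v}. \tag{6}$$

**Proof.** Consider one cube and keep its four values $z_v$ fixed. Consistency, read from top to bottom, gives a one-parameter family of solutions of (1) through $u$. Its velocity $\dot u$ solves the linearised equation. On a side face,
$$\frac{\dot u_{v'}}{\dot u_v}\cdot\frac{\psi'_{v'}}{\psi'_v}=\frac{M_{u_v}M_{z_v}}{M_{u_{v'}}M_{z_{v'}}}=\frac{H_{v'}}{H_v}.$$
So $\xi$ is proportional to $\dot u$ on the square. It is quadratic in $t$ because $\psi_v$ is a Möbius map. If $z_v=\psi_v(t)$ and $w_v=\psi_v(t')$, then (6) is the polarisation $\xi_v(t,t')$ divided by $t'-t$. ∎

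Let $W_P$ be the $\mathcal F_Q$-span of the three coefficients of $\xi(t)$. It does not depend on the layer or on the base vertex. By covariance, $\eta\in W_P$ if and only if the array $\tilde\eta_{n+1,m}=\mathcal S(\eta_{n,m})$ lies in $W_{\mu P}$. The same holds for $\mathcal T$ and $\lambda$.

### 4.2 Symmetries

In the next lemma and in pole computations, $x_n$ denotes the normal variables on a row. Fix $j$ and put $\gamma=\alpha_j+\varepsilon$. Call the horizontal edge $(n-1,n)$ *singular* if $n\equiv j\pmod p$.

At $\varepsilon=0$ the side face over a singular edge is a non-zero multiple of
$$(x_{n-1}-z_n)(x_n-z_{n-1}),$$
and its determinant in $z_{n-1},z_n$ has a simple zero there. All other side faces remain invertible.

**Lemma 5.** *The equations $M=0$ have unique solutions $z,w$ in $\mathcal F_Q[[\varepsilon]]$ such that*
$$z_n=x_{n-1}+O(\varepsilon),\qquad w_{n-1}=x_n+O(\varepsilon)$$
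*on every singular edge. Their coefficients at a vertex depend only on its row.*

*Let $n^-$ be the largest integer with $n^-\le n$ and $n^-\equiv j\pmod p$. Then the highest variable in the coefficient of $\varepsilon^{k-1}$ in $K_n$, given by (6), is $x_{n^-+kp}$.*

**Proof.** Consider one row. The leading term $z_n^0$ is a non-constant Möbius function of $x_{n^--1}$ with coefficients in $\mathbb C(x_{n^-},\dots,x_n)$. In particular $z_{n-1}^0\ne x_n$. So a singular equation determines each coefficient of $z_n$ from lower coefficients of $z_{n-1}$. The other equations carry this coefficient along to the next singular edge. This determines $z$ uniquely.

The reflected argument gives $w$. Its leading term $w_n^0$ is a non-constant Möbius function of $x_{n^-+p}$, so $w_n^0\neq z_n^0$.

Transport $z$ to the next row through the vertical side faces. By consistency, the result $\tilde z$ solves the horizontal equations of that row. For $n\equiv j$ and $\varepsilon=0$, the vertical face is $F(x_n,y_n,x_{n-1},\tilde z_n^0;\beta_m,\alpha_j)=0$. By the symmetries of $F$, this is the equation of the square $(n-1,n)$. Hence $\tilde z_n^0=y_{n-1}$, and by uniqueness $\tilde z$ is the solution constructed in that row. The same holds for $w$.

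For $l>n$ the series $z_n$ does not depend on $x_l$, and
$$\frac{\partial K_n}{\partial x_l}=-\frac{H(x_n,z_n)}{(w_n-z_n)^2}\;\prod_{i=n+1}^{l-1}\frac{\partial w_{i-1}}{\partial w_i}\cdot\frac{\partial w_{l-1}}{\partial x_l}. \tag{7}$$
The first factor is a unit of $\mathcal F_Q[[\varepsilon]]$. Each factor of the product is a unit, multiplied by $\varepsilon$ if its edge is singular. The last factor is a power series, equal to $1+O(\varepsilon)$ when $l\equiv j$. So (7) has exact order $k-1$ for $l=n^-+kp$, and higher order for larger $l$. ∎

The conditions defining $z$ and $w$ say which factor of the degenerate side face vanishes, so they do not depend on the layer. Expression (6) is invariant under $SL_2$ acting on the $z_v$, and it transforms as a vector field in $u_v$. Return to the original variables. We have obtained a well-defined formal series $K_{n,m}(P)$ at each point of $O_{\bf s}$, and covariance gives
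$$K_{n+1,m}(\mu P)=\mu\,\mathcal S K_{n,m}(P),\qquad K_{n,m+1}(\lambda P)=\lambda\,\mathcal TK_{n,m}(P). \tag{8}$$

The differential $\omega=dX/Y$ is regular and non-zero at smooth points of $E$. Under $P\mapsto cP$ it is multiplied by $c^{-1}$. Choose a rational function on the curve $E/G$ with a simple pole at the image of $O_{\bf s}$. Its pull-back $f$ is $G$-invariant and has a pole of order exactly $d/p$ at each point of $O_{\bf s}$.

**Theorem 2.** *For every $k\ge1$,*
$$K^{(k)}=\sum_{P\in O_{\bf s}}\operatorname{res}_P\left(f^k\,K_{0,0}\,\omega\right)\in\mathbb C(x)$$
*is a symmetry of (1) of $\mathbf s$-order $kd$.*

**Proof.** The same sum with $K_{n,m}$ in place of $K_{0,0}$ solves the linearised equation, by Lemma 4. By (8) and the transformation rule for $\omega$, it equals $\mathcal S^n\mathcal T^mK^{(k)}$.

Each residue is a linear combination of the coefficients of $\varepsilon^i$ with $i\le kd/p-1$, and the last of them does occur. By Lemma 5, its highest variable is $x_{0^-+kd}$. Exactly one point of the orbit has $0^-=0$, and the others have $0^-<0$. ∎

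**Proposition 3.** *Condition $(C_N)$ is solvable if and only if $d_{\bf s}$ divides $N$.*

**Proof.** Take $j=0$. Since $\omega$ is a constant multiple of $d\gamma$, the element $\lambda$ acts by $\varepsilon\mapsto\lambda^{-1}\varepsilon$. Apply (3) to the coefficient of $\varepsilon^{k-1}$ in $K_{n,m}$. Together with (8), this gives non-zero $r_k\in\mathbb C(x)$ and $r_k'\in\mathbb C(y)$ with
$$r_k'/r_k=a_{kp}/a_0,\qquad r_k'=\lambda^k\,\mathcal T(r_k).$$
By the uniqueness in Corollary 1, $(C_{kp})$ is solvable exactly when $\lambda^k=1$.

It remains to exclude values of $N$ not divisible by $p$. The integers $N$ with $a_N/a_0\in\mathbb C(x)^*\,\mathbb C(y)^*$ form a subgroup $g\mathbb Z$, $g>0$, containing $p$. Suppose $g<p$. By Corollary 1, $r_1$ is a product of shifts of the function belonging to $g$, and none of these involves both $x_{-1}$ and $x_p$. But in normal variables (7) gives
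$$\partial_{x_{-1}}\partial_{x_p}\ln r_1=-\frac{2\,\partial_{x_p}w_0^0}{(w_0^0-x_{-1})^2}\ne0.$$
Hence $g=p$. ∎

### 4.3 Recursion operators

**Theorem 3.** *Equation (1) has an $\mathbf s$-recursion operator $\mathfrak R=\mathcal B^{-1}\circ\mathcal A$ of Laurent order $d$, where $\mathcal A$ and $\mathcal B$ are difference operators with coefficients in $\mathbb C(x)$.*

**Proof.** *Step 1: poles.* Let $\xi_n(\gamma,t)$ be the array of Lemma 4 on the row $m=0$, for the normal layer. It is rational on the compact curve of the parameter $\gamma$. Let $q$ be the degree of that curve over $E$. For $P\in O_{\bf s}$, let $s_n(P)$ be the number of edges between $0$ and $n$ whose label has the point $P$.

We claim that $\xi_n$ has a pole of order exactly $s_n(P)$ at each $\gamma$ over $P$. By the translation property in the Appendix and by reflection, it suffices to take $\gamma=\alpha_j$ and $n>0$.

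Represent $\psi_n$ by the product of the matrices of the side faces. Then $\xi_n$ is the value of the quadratic form $H(x_n,\cdot)$ on the image of $(t,1)$, divided by the determinant of the product. The determinant vanishes to order $s_n(P)$. At $\varepsilon=0$ the image is non-zero, because $t$ is generic and $z^0_{i-1}\neq x_i$. After the first singular edge it is proportional to $(z_n^0,1)$, and $H(x_n,z^0_n)\ne0$. This proves the claim.

The only other possible poles are at the finitely many exceptional values of $\gamma$ listed in the Appendix. There a substitution, of the same form at each vertex, makes all side faces invertible in the limit. So the orders of these poles are bounded independently of $n$.

*Step 2: a linear relation.* Take $J$ divisible by $p$, and consider
$$\Xi=\sum_{|n|\le J}(A_n-fB_n)\,\xi_n,\qquad A_n,B_n\in\mathbb C(x).$$
By Step 1, each coefficient of $\Xi$ as a polynomial in $t$ has at most $q(J+C)$ poles, where the integer $C$ does not depend on $J$.

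Choose $J+C+1$ generic points $P$ of $E$, and at each of them require
$$\sum_n\bigl(A_n-f(P)B_n\bigr)\eta_{n,0}=0\qquad\text{for all }\eta\in W_P. \tag{9}$$
These are $3(J+C+1)$ linear conditions on $4J+2$ unknowns, so for large $J$ there is a non-zero solution. Since $W_P$ does not depend on the layer, (9) makes $\Xi$ vanish at all $q$ points over $P$. Thus $\Xi$ has more zeros than poles, and $\Xi=0$. Hence (9) holds for all $P$ outside a finite $G$-invariant set.

Let difference operators act on arrays by
$$(A\,\mathcal S^i\mathcal T^j\eta)_{n,m}=\mathcal S^n\mathcal T^m(A)\,\eta_{n+i,m+j}.$$
Put $\mathcal A=\sum A_n\mathcal S^n$ and $\mathcal B=\sum B_n\mathcal S^n$. The covariance of $W_P$ and the invariance of $f$ carry (9) to every site:
$$\mathcal A\eta=f(P)\,\mathcal B\eta,\qquad\eta\in W_P. \tag{10}$$

*Step 3: the order.* Multiplying (10) on the left by a power of $\mathcal S$, we may assume that only positive powers occur. Consider $\sum_{n=1}^NC_n\xi_n$ with $C_N\neq0$. By Step 1, its poles over $O_{\bf s}$ are bounded by $s_N$ but not by $s_{N-1}$. In particular, no non-zero difference operator in $\mathcal S$ annihilates all the $W_P$.

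Multiplication by $f$ raises each pole order by $d/p$, and $s_{N+d}=s_N+d/p$. Therefore $\mathcal A$ and $\mathcal B$ are both non-zero, and their orders differ by $d$.

*Step 4: equation (2).* Difference operators in $\mathcal S$ form an Ore domain. Consider the module of families of arrays indexed by the pairs $(P,\eta)$, $\eta\in W_P$, and let $\boldsymbol\eta$ be the tautological family. The operator $\mathcal T$ and multiplication by $f$ act on this module, and $f$ commutes with all difference operators.

Extend scalars to the skew field of fractions. By Step 3, $\boldsymbol\eta$ remains non-zero. Relation (10) and the linearised equation become
$$f\boldsymbol\eta=\mathfrak R\boldsymbol\eta,\qquad\mathcal T\boldsymbol\eta=-\Phi\boldsymbol\eta.$$
The identity $\mathcal Tf\boldsymbol\eta=f\mathcal T\boldsymbol\eta$ now reads $\mathcal T(\mathfrak R)\Phi\boldsymbol\eta=\Phi\mathfrak R\boldsymbol\eta$, which gives (2). ∎

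### 4.4 The integrability criterion

Exchanging the two directions gives symmetries $\hat K^{(k)}$ of $\mathbf t$-order $kd$ and a $\mathbf t$-recursion operator of order $d$.

**Theorem 4.** *For an equation (1) of type Q the following are equivalent.*

*(a) It has a symmetry that is not a point symmetry.*

*(b) Condition $(C_N)$ is solvable for some $N\ge1$.*

*(c) Its biquadratics satisfy (4).*

*(d) It has an $\mathbf s$-recursion operator of positive order.*

*(e) In both directions it has a recursion operator of positive order, the infinite sequence of canonical conservation laws, and symmetries of arbitrarily high order.*

*In this case $d\in\{1,2,3,4,6\}$, and symmetries of order $N$ exist in both directions if and only if $d\mid N$. If $d_{\bf s}=d_{\bf t}=d$, then every symmetry is a linear combination of a point symmetry and finitely many $K^{(k)}$ and $\hat K^{(k)}$.*

**Proof.** Under (a), a symmetry of the square brings us to an equation with a symmetry of positive $\mathbf s$-order. Lemma 1 and Theorem 1 then give (c). They also give (d)⇒(b)⇒(c). Theorems 2 and 3, with [1, Theorem 4], give (c)⇒(e). Clearly (e) implies (a) and (d).

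If symmetries of order $N$ exist in both directions, Proposition 3 gives $\lambda^N=\mu^N=1$, so $d\mid N$. The converse is Theorem 2.

Let $d_{\bf s}=d_{\bf t}=d$, and let $K$ be a symmetry of $\mathbf s$-order $N>0$. Then $d\mid N$. By Corollary 1, $\partial_NK$ is a constant multiple of $\partial_NK^{(N/d)}$, so a subtraction lowers the order. Repeating this in both directions leaves a symmetry $K$ with no positive shifts.

Suppose that $K$ has a lowest variable $x_{-N}$ with $N>0$. By the reflected forms of Lemma 1 and Corollary 1, $\partial K/\partial x_{-N}$ depends on $x_1$, which is false. The other direction is treated in the same way. So $K$ is a point symmetry. ∎

The Viallet polynomial is invariant under the exchange of rows and under the exchange of columns, so it has $\lambda=\mu=1$. Theorem 4 therefore describes all its symmetries when it is of type Q. In particular this covers Q1–Q4.

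### 4.5 Examples

In each example below $d_{\bf s}=d_{\bf t}=d>1$. So the orders of the symmetries in either direction are exactly the multiples of $d$. None of these equations passes the first order test of [1, 4].

**Order 2.** For $abc\neq0$ let
$$Q=a(1-x_0x_1y_0y_1)+b(x_0y_0-x_1y_1)+c(x_0y_1+x_1y_0).$$
This is of type Q, with
$$h^{\rm b}=h^{\rm t}=bc(x^2-y^2)+(a^2-b^2+c^2)xy,\qquad h^{\rm l},\,h^{\rm r}=\pm ab(1+x^2y^2)+(a^2+b^2+c^2)xy.$$
It is therefore integrable if and only if $a^2+b^2+c^2=0$. In that case $\lambda=1$ and $\mu=-1$. Also $Y(P_{\bf s})=-2b^4c^2\neq0$, so $p=2$.

For the remaining orders put
$$e_0=i(y-x),\qquad e_1=x+y,\qquad e_2=xy-1,\qquad e_3=i(xy+1),$$
so that $\sum e_k^2=0$. For a permutation $k\mapsto k'$ of $\{0,1,2,3\}$ let
$$Q=\sum_{k=0}^3c_k\,e_k(x_0,y_0)\,e_{k'}(x_1,y_1).$$
The $e_k$ are orthonormal for the determinant form, so
$$h^{\rm l}=\sum c_k^2e_k^2,\qquad h^{\rm r}=\sum c_k^2e_{k'}^2.$$
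If the $c_k^2$ are distinct, the curve $h^{\rm l}=0$ is a smooth intersection of two quadrics. Then all discriminants have simple roots, and $Q$ is of type Q.

Put $w_{kl}=e_l\,\partial_ye_k-e_k\,\partial_ye_l$. The Cauchy–Binet formula gives
$$h^{\rm b}=-\sum_{k<l}c_kc_l\,w_{kl}(x_0)\,w_{k'l'}(x_1),$$
where
$$w_{01}=w_{23}=2ix,\qquad w_{02}=w_{31}=i(x^2-1),\qquad w_{03}=w_{12}=-(x^2+1).$$
The same sum with every $w_{0l}$ negated gives $h^{\rm t}$. These three quadratics are orthogonal and of equal length. Hence $X(P_{\bf s})$ is proportional to the sum of the squares of the coefficients of $h^{\rm b}$ in this basis.

Below, $\theta=e^{2\pi i/3}$ and $\zeta=e^{\pi i/4}$.

**Order 3.** Take the cycle $1\to2\to3\to1$, with $c_0^2=s\ne0$ and $c_k^2=s+\theta^k$ for $k=1,2,3$. Then $\lambda=1$ and $\mu=\theta^{-1}$. The coordinate $X(P_{\bf s})$ is proportional to $s^2+c_0c_1c_2c_3$. This is non-zero because $(c_0c_1c_2c_3)^2=s^4+s$. So $p=3$.

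**Order 4.** Take the cycle $0\to1\to2\to3\to0$, with $c_k=\zeta^k$. Then $\mu=-i$. The terms common to $h^{\rm b}$ and $h^{\rm t}$ have the coefficient $c_1c_2-c_0c_3=0$, and the other terms change sign. So $\lambda=-1$. The remaining coefficients are $2\zeta$ and $-1-i$, whose squares add up to $6i\ne0$. So $p=2$.

**Order 6.** Take the cycle $0\to1\to2\to0$, with
$$(c_0,c_1,c_2,c_3)=\bigl(3^{1/4}\zeta^{-1},\ \sqrt3,\ -3^{1/4}\zeta,\ 1\bigr).$$
Then $h^{\rm l}=2(\theta^{-1}e_0^2+e_1^2+\theta e_2^2)$, so $\mu=\theta^{-1}$. The common terms have the coefficient $c_0c_2+c_1c_3=0$, so $\lambda=-1$. Here $g_2=0$, $P_{\bf s}=(X,0)$ and $P_{\bf t}=(0,Y)$ with $XY\ne0$. The two orbits have three and two points respectively.

## 5 Conclusions

For equations of type Q, one higher symmetry implies infinitely many in both directions. The infinite sequence of integrability conditions, taken over all possible orders, reduces to the finite condition (4) on the sixteen coefficients. Every integrable equation in this class becomes one of Q1–Q4, with periodic parameters, after site-dependent Möbius transformations. In contrast with the series in [11], the least order of its symmetries never exceeds six.

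Some questions are not settled here. Equations with a degenerate biquadratic are not covered, since Lemma 3 fails for them. If $d_{\bf s}<d$, we have shown that every $\mathbf s$-order is a multiple of $d_{\bf s}$ and that every multiple of $d$ occurs, but we have not decided the remaining orders. We have also not studied the Nijenhuis property or a Hamiltonian factorisation of the operators in Theorem 3.

## Appendix: The normal forms of type Q

The normal forms are those of [13, 14]. Up to $SL_2$ and scaling, every discriminant is one of the $\Delta$ below, with $\delta\in\{0,1\}$.

The polynomial $F(x_0,x_1,y_0,y_1;\alpha,\beta)$ is invariant under the exchange of rows and under the exchange of columns. It changes sign under $x_1\leftrightarrow y_0$, $\alpha\leftrightarrow\beta$. Its biquadratics are
$$h^{\rm b}=h^{\rm t}=\kappa\,h(\cdot,\cdot;\alpha),\qquad h^{\rm l}=h^{\rm r}=-\kappa\,h(\cdot,\cdot;\beta).$$
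This defines the symmetric biquadratic $h(\cdot,\cdot;\alpha)$, which has discriminant $\Delta$ and point $P(\alpha)$.

Each family is consistent around the cube [13]. That is, if the bottom face of a cube satisfies $F(\,\cdot\,;\alpha,\beta)=0$, then the four side faces with a third parameter $\gamma$ have a one-parameter family of solutions, all of which satisfy the top face.

**Q1.** $\Delta=\delta$, $\ \kappa=2\alpha\beta(\alpha-\beta)$, $\ P=\bigl(\frac1{4\alpha^2},\frac1{4\alpha^3}\bigr)$,
$$F=\alpha(x_0-y_0)(x_1-y_1)-\beta(x_0-x_1)(y_0-y_1)+\delta\alpha\beta(\alpha-\beta).$$

**Q2.** $\Delta=x$, $\ \kappa=4\alpha\beta(\alpha-\beta)$, $\ P=\bigl(\frac1{16\alpha^2},\frac1{32\alpha^3}\bigr)$,
$$F=\alpha(x_0-y_0)(x_1-y_1)-\beta(x_0-x_1)(y_0-y_1)+\alpha\beta(\alpha-\beta)(x_0+x_1+y_0+y_1-\alpha^2+\alpha\beta-\beta^2).$$

**Q3.** Put $(a,b,c)=2(\sinh\alpha,\sinh\beta,\sinh(\alpha-\beta))$. Then $\Delta=x^2-\delta$, $\ \kappa=-abc$, $\ P=\bigl(\frac1{12}+\frac1{a^2},-\frac{2\cosh\alpha}{a^3}\bigr)$,
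$$F=a(x_0x_1+y_0y_1)-b(x_0y_0+x_1y_1)-c(x_0y_1+x_1y_0)-\tfrac\delta4abc.$$

**Q4.** Put $(a,b,c)=(\operatorname{sn}\alpha,\operatorname{sn}\beta,\operatorname{sn}(\alpha-\beta))$. Then $\Delta=(x^2-1)(k^2x^2-1)$, $\ \kappa=-2abc$,
$$P=\Bigl(\tfrac14(k^2a^2+a^{-2})-\tfrac1{12}(1+k^2),\ \tfrac14(k^2a-a^{-3})\operatorname{sn}'\alpha\Bigr),$$
$$F=a(x_0x_1+y_0y_1)-b(x_0y_0+x_1y_1)-c(x_0y_1+x_1y_0)+abc(1+k^2x_0x_1y_0y_1).$$

The following properties can be read off these formulas.

1. The compact parameter curve is the $\alpha$-sphere for Q1 and Q2, the $e^\alpha$-sphere for Q3, and the period torus of sn for Q4. Apart from the exceptional values in item 4, it covers the smooth part of $E$ with degree $q=1,1,2,4$ respectively. The differential $dX/Y$ is a non-zero constant multiple of $d\alpha$.

2. Parameters over the same point differ by $\pi i$ for Q3 and by half-periods for Q4. Up to a factor, translating $\beta$ in this way acts on $F$ by $y\mapsto-y$, or by $y\mapsto\pm1/(ky)$, on both $y_0$ and $y_1$.

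3. For non-exceptional parameters with $P(\alpha)\neq P(\beta)$, the factor $\kappa$ is finite and non-zero. It has simple zeros at $\beta=\alpha$ and $\beta=0$. There $F$ is a non-zero multiple of $(x_0-y_1)(x_1-y_0)$ and of $(x_0-y_0)(x_1-y_1)$ respectively.

4. The exceptional values are $0$, its translates from item 2, and the points at infinity for Q1–Q3. Near them, substitute in $F(x_0,x_1,z_0,z_1;\alpha,\gamma)$ and divide as follows.

| Limit | Substitution | Divide by |
|---|---|---|
| $\gamma\to0$ | $z_n=x_n+\sqrt\gamma\,\tilde z_n$ | $\gamma$ |
| Q1, $\gamma\to\infty$ | $z_n=\gamma\tilde z_n$ | $\gamma^2$ |
| Q2, $\gamma\to\infty$ | $z_n=\gamma^2+\gamma\tilde z_n$ | $\gamma^2$ |
| Q3, $e^{\pm\gamma}\to\infty$ | $z_n=e^{\pm\gamma}\tilde z_n$ | $e^{\pm2\gamma}$ |

In each case the limit is finite. By the formula for $\kappa$, its determinant in $\tilde z_0,\tilde z_1$ is a non-zero multiple of $h(x_0,x_1;\alpha)$.
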